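\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bc}{{\bf c}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Hypersurfaces with unit discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is unknown whether a hypersurface of positive dimension and degree at least three
can be smooth over $\Z$. We prove that, in each such dimension and degree, infinitely many
hypersurfaces over $\Q$ become smooth over the integers of explicit radical extensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

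In \cite{Che}, Chenevier studied the folklore question whether there is a hypersurface of degree
$d\geq3$ in ${\bf P}^{n-1}$, $n\geq3$, which is smooth over $\Z$. Equivalently, one asks for an
integral form of discriminant $\pm1$. There is none for $n=3$, by a theorem of Abrashkin and
Fontaine (see \cite{Fon}). Under the Hasse--Weil conjecture, Chenevier showed that there is none
with $n(d-2)/d\leq555$.

For plane cubics, the answer changes when bad reduction is allowed to disappear in a finite
extension. The two coefficients of the classical discriminant
\begin{equation}\label{eq:classical}
g_2^3-27g_3^2
\end{equation}
govern the $j$-line, and every elliptic curve over $\Q$ with integral $j$-invariant has potentially
good reduction at all primes. We consider the corresponding question for an arbitrary pair $(n,d)$:
\emph{is there a hypersurface over $\Q$ with potentially good reduction at all primes?}
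Here a hypersurface over a number field $K$ has \emph{good reduction} at a prime $\mathfrak p$ if,
in suitable coordinates over $K$, it is defined by a form over $\mathcal O_{K,\mathfrak p}$ with
unit discriminant. It has \emph{potentially good reduction} if this holds at the primes above
$\mathfrak p$ in some finite extension.

We answer this question affirmatively for every $(n,d)$. We do \emph{not} settle the question
over $\Z$ itself, and Theorem~\ref{thm:limit} shows that our family cannot do so.

Fix $n\geq2$ and $d\geq3$, and set $e=d-1$. We use the forms
$$
F_{s,t}=t\,x_n^ex_1+x_1^ex_2+x_2^ex_3+\cdots+x_{n-1}^ex_n+s\,x_n^d
$$
and the integers
$$
k=\frac{e^n-(-1)^n}{d},\qquad l=e^{n-1},\qquad r=\sum_{j=1}^{n-1}(-1)^{n-1-j}je^j .
$$
Put $\varepsilon=(-1)^{V}$, where $V=\sum_{0\leq 2i\leq n-1}e^{n-1-2i}$.
Note that $k$ is prime to $e$. The following formula takes the place of \eqref{eq:classical}.

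\begin{theorem}\label{thm:disc}
In $\Z[s,t]$, one has
$$
\disc(F_{s,t})=\pm\left(k^k\,t^l-\varepsilon\,e^r s^k\right).
$$
\end{theorem}

Since the two coefficients are coprime, infinitely many pairs of non-zero integers $(u,v)$ satisfy
\begin{equation}\label{eq:bezout}
k^kv-\varepsilon\,e^ru=1.
\end{equation}
For $z\neq0$, define $X_z\subset{\bf P}^{n-1}$ by
$$
x_n^ex_1+\sum_{i=1}^{n-2}x_i^ex_{i+1}+z^{(-1)^{n-1}}x_{n-1}^ex_n+x_n^d=0 .
$$

\begin{theorem}\label{thm:main}
Let $u,v$ be non-zero integers satisfying \eqref{eq:bezout}.
\begin{itemize}
\item[(1)] Over $K=\Q(u^{1/k},v^{1/l})$, the hypersurface $X_{v/u}$ is projectively equivalent to
one defined by a form over $\mathcal O_K$ of discriminant $\pm1$. In particular, $X_{v/u}$ is a
hypersurface over $\Q$ with potentially good reduction at all primes.
\item[(2)] If $(n,d)\neq(2,3)$, the hypersurfaces $X_{v/u}$ represent infinitely many projective
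equivalence classes over $\C$.
\end{itemize}
\end{theorem}

The local-global principle of Rumely \cite{Rum} and Moret-Bailly \cite{MB} yields forms of unit
discriminant over \emph{some} number field. It does not yield a solvable field, nor a hypersurface
which descends to $\Q$. The degree of our field is at most $kl$, and $k$ differs by one from the
primitive middle Betti number of the hypersurface.

Javanpeykar and Loughran \cite{JL} conjecture that, over a fixed number field, only finitely many
hypersurfaces of type $(n,d)$ have good reduction everywhere. For the unit equation, the number of
solutions is bounded in terms of the degree of the field \cite{Eve}. No such bound is possible here.

\begin{theorem}\label{thm:many}
Let $(n,d)\neq(2,3)$ and $N\geq1$. There are infinitely many number fields of degree $kl$, over each
of which at least $N$ hypersurfaces of degree $d$ in ${\bf P}^{n-1}$, pairwise projectively
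inequivalent over $\C$, have good reduction everywhere.
\end{theorem}

Within our family, a degree exponential in $n$ is unavoidable.

\begin{theorem}\label{thm:limit}
Let $n\geq3$ and let $K$ be a number field of degree $m$. If an $\mathcal O_K$-linear combination of
the $n+1$ monomials of $F_{s,t}$ has unit discriminant, then $m>1$ and $e^{n-2}$ divides $(d+1)m$.
\end{theorem}

The family itself is not new. Essentially the same pencil is used by Roberts and Rodriguez Villegas
\cite{RRV} to realize the Hodge numbers of hypersurfaces by hypergeometric motives. Its monomials
form a circuit, and the binomial describing singular points in the torus is due to Gelfand, Kapranov
and Zelevinsky \cite[Chap.~9]{GKZ}. What we need in addition is that the full discriminant has
neither a monomial factor nor a prime factor. Removing bad reduction by prescribed ramification is
classical for elliptic curves; see Setzer \cite{Set}.

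Section~2 contains preliminaries. Theorem~\ref{thm:disc} is proved in Section~3, by determining the
zero divisor of the discriminant over $\C$ and then fixing the constant with two special members.
Theorems~\ref{thm:main} and \ref{thm:many} are proved in Section~4, and Theorem~\ref{thm:limit} in
Section~5.

\section{Discriminants and a circuit of monomials}

\subsection{The discriminant}
The discriminant of forms of degree $d$ in $n$ variables is an irreducible polynomial over $\Z$ in
the coefficients, unique up to sign. We use two standard properties (\cite{Dem},
\cite[Chap.~1]{GKZ}).
\begin{itemize}
\item[(D1)] Over an algebraically closed field of any characteristic, $\disc(F)=0$ if and only if
$F,\partial_1F,\ldots,\partial_nF$ have a common zero in ${\bf P}^{n-1}$.
\item[(D2)] Over $\C$, suppose that $\{F=0\}$ has a unique singular point $x$ and that $x$ is an
ordinary double point. Then the differential of $\disc$ at $F$ is a non-zero multiple of
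$G\mapsto G(x)$.
\end{itemize}

\subsection{The circuit}
Set
$$
M_0=x_n^ex_1,\qquad M_i=x_i^ex_{i+1}\quad(0<i<n),\qquad M_n=x_n^d,
$$
and write $F_{\ba}=\sum_{i=0}^na_iM_i$. Define $\bc=(c_0,\ldots,c_n)$ by
$$
c_i=(-1)^ie^{n-1-i}\quad(0\leq i<n),\qquad c_n=-k .
$$
Thus $c_0=l$ and $c_{n-1}=(-1)^{n-1}$. In characteristic zero, $\bc$ spans the space of solutions of
\begin{equation}\label{eq:linear}
y_{i-1}+ey_i=0\quad(0<i<n),\qquad y_{n-1}+ey_0+dy_n=0 .
\end{equation}
The left hand sides of \eqref{eq:linear} are the exponents of $x_1,\ldots,x_n$ in $\prod M_i^{y_i}$.
Hence $\prod M_i^{c_i}=1$, and comparison of degrees gives $\sum c_i=0$. The positive $c_i$ add up to
$V$, so the negative ones add up to $-V$. It follows that
\begin{equation}\label{eq:entropy}
\prod_{i=0}^nc_i^{c_i}=\varepsilon\,e^r/k^k .
\end{equation}
As $r$ is an alternating sum of monotone terms, we also have
\begin{equation}\label{eq:r}
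r\geq(n-1)e^{n-1}-(n-2)e^{n-2}\geq n .
\end{equation}

For a vector $\ba$ with non-zero entries, put $j(\ba)=\prod a_i^{c_i}$. The equation of $X_z$
has $j=z$.

\begin{lemma}\label{lem:torus}
Let $K$ be a field and $\ba,\ba'\in(K^*)^{n+1}$. If $j(\ba)=j(\ba')$, then $\{F_\ba=0\}$ and
$\{F_{\ba'}=0\}$ are projectively equivalent over $K$.
\end{lemma}

\begin{proof}
The substitution
\begin{equation}\label{eq:scale}
F\longmapsto\lambda F(\xi_1x_1,\ldots,\xi_{n-1}x_{n-1},x_n)
\end{equation}
preserves $j$. Choose $\lambda$ so that $a_n$ becomes $a'_n$. Then choose $\xi_1,\ldots,\xi_{n-1}$ in
turn so that $a_0,\ldots,a_{n-2}$ become $a'_0,\ldots,a'_{n-2}$. This is possible in $K$, because
$M_{i-1}$ is linear in $x_i$. The remaining coefficients agree, since $c_{n-1}=\pm1$.
\end{proof}

\section{A binomial expression of the discriminant}

\subsection{Singular members}
For $F=F_{s,t}$, we have
\begin{equation}\label{eq:partials}
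\begin{aligned}
\partial_1F&=t\,x_n^e+e\,x_1^{e-1}x_2,\\
\partial_iF&=x_{i-1}^e+e\,x_i^{e-1}x_{i+1}\qquad(1<i<n),\\
\partial_nF&=x_{n-1}^e+et\,x_n^{e-1}x_1+ds\,x_n^e .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:sing}
Let $x$ be a singular point of $\{F_{s,t}=0\}$ over any field. Then $x_n\neq0$, and
$y=(tM_0(x),M_1(x),\ldots,M_{n-1}(x),sM_n(x))$ satisfies \eqref{eq:linear}.
\end{lemma}

\begin{proof}
Suppose $x_n=0$. Since $e\geq2$, the equations $\partial_nF=\cdots=\partial_2F=0$ give
$x_{n-1}=\cdots=x_1=0$ successively, which is absurd. The equations \eqref{eq:linear} are
$x_i\partial_iF=0$ for $1\leq i\leq n$.
\end{proof}

\begin{lemma}\label{lem:modp}
For every prime $p$, one of $F_{1,0}$ and $F_{0,1}$ defines a smooth hypersurface in
characteristic $p$.
\end{lemma}

\begin{proof}
Let $p\nmid e$, and let $x$ be a singular point of $\{F_{1,0}=0\}$. Then $y_0=0$, so
$y_1=\cdots=y_{n-1}=0$ by \eqref{eq:linear}. Hence $0=F_{1,0}(x)=x_n^d$, contrary to
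Lemma~\ref{lem:sing}. If $p\mid e$, then $\partial_1F_{0,1}=x_n^e$, and the same lemma shows that
$\{F_{0,1}=0\}$ is smooth.
\end{proof}

\begin{lemma}\label{lem:node}
Over $\C$, the only singular point of $\{F_\bc=0\}$ is $(1:\cdots:1)$. It is an ordinary double point.
\end{lemma}

\begin{proof}
This point is singular because $\bc$ satisfies \eqref{eq:linear}. Let $x$ be any singular point. The
argument of Lemma~\ref{lem:sing} shows that we may take $x_n=1$, and that $(c_iM_i(x))_i$ is
proportional to $\bc$. As $M_n(x)=1$, all $M_i(x)$ are equal to $1$. This gives
$x_1=\cdots=x_{n-1}=1$ successively.

Take local coordinates $\zeta_i=\log x_i$ $(i<n)$ in the chart $x_n=1$, and write
$M_i=\exp L_i(\zeta)$. The quadratic part of $F_\bc$ is $\frac12\sum_{i<n}c_iL_i^2$. The linear forms
$L_0,\ldots,L_{n-2}$ are independent and $\sum_{i<n}c_iL_i=0$. Hence $(L_0,\ldots,L_{n-1})$ identifies
the tangent space with the orthogonal complement of $(1,\ldots,1)\in\C^n$ for the non-degenerate form
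$\sum_{i<n}c_iy_i^2$. This vector has norm $\sum_{i<n}c_i=k\neq0$, so its orthogonal complement is
non-degenerate.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:disc}}
Set $P=k^kt^l-\varepsilon e^rs^k$. Since $k$ is prime to $e$ and to $l$, the polynomial $P$ is
primitive over $\Z$ and irreducible over $\C$.

\emph{(Step 1)} Let $s,t\in\C$, and suppose that $\{F_{s,t}=0\}$ is singular at $x$. By
Lemma~\ref{lem:sing}, $x_n\neq0$ and $y=\lambda\bc$ for some $\lambda\in\C$. If $s\neq0$, then
$\lambda\neq0$. So $t$ and all the $x_i$ are non-zero, and \eqref{eq:entropy} gives
$$
t^ls^{-k}=\prod y_i^{c_i}=\prod(\lambda c_i)^{c_i}=\varepsilon\,e^r/k^k .
$$
If $s=0$, then $\lambda=0$, whence $tx_1=0$. When $x_1=0$, the first equation of
\eqref{eq:partials} forces $t=0$. Thus $t=0$ whenever $s=0$. In both cases $P(s,t)=0$.

On the other hand, $\{F_{0,0}=0\}$ is singular at $(0:\cdots:0:1)$. By (D1) and the Nullstellensatz,
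$\disc(F_{s,t})=CP^\nu$ with $C\neq0$ and $\nu\geq1$. By Gauss's lemma, $C\in\Z$.

\emph{(Step 2)} Take $s,t\in\C^*$ with $P(s,t)=0$. By \eqref{eq:entropy} and the proof of
Lemma~\ref{lem:torus}, a substitution \eqref{eq:scale} carries $F_{s,t}$ to $F_\bc$. By
Lemma~\ref{lem:node}, $\{F_{s,t}=0\}$ has a unique singular point, which is an ordinary double point
with $x_n\neq0$. Since $\partial F_{s,t}/\partial s=x_n^d$, property (D2) gives
$\partial\disc(F_{s,t})/\partial s\neq0$. Hence $\nu=1$.

\emph{(Step 3)} By Lemma~\ref{lem:modp} and (D1), no prime divides $C$. Hence $C=\pm1$. \qed

\subsection{A criterion for smoothness}

\begin{corollary}\label{cor:smooth}
Over any field, $\disc(F_\ba)\neq0$ if and only if $a_1\cdots a_{n-1}\neq0$ and
\begin{equation}\label{eq:criterion}
k^ka_0^l\prod_{0<i<n}a_i^{c_i}-\varepsilon\,e^ra_n^k\neq0 .
\end{equation}
\end{corollary}

\begin{proof}
We may assume that the field is algebraically closed. If $a_i=0$ with $0<i<n$, then the $i$-th
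coordinate point is singular. Otherwise, apply \eqref{eq:scale} with $\lambda=1$, choosing
$\xi_{n-1},\ldots,\xi_1$ in turn so that $a_{n-1},\ldots,a_1$ become $1$. This changes neither $a_n$
nor $a_0^l\prod_{0<i<n}a_i^{c_i}$, because $\prod_{i<n}M_i^{c_i}$ is a power of $x_n$. Now apply
Theorem~\ref{thm:disc}.
\end{proof}

For $(n,d)=(2,3)$ we have $P=t^2-4s$, and $F_{0,1}=x_1x_2(x_1+x_2)$ is the familiar binary cubic of
unit discriminant. For $(n,d)=(3,3)$ we have $P=27t^4+64s^3$. In this case, setting $x_3=1$ and
solving for $x_1$ shows that the curve is birational to
\begin{equation}\label{eq:cubic}
y^2=t^2-4sx_2-4x_2^3 .
\end{equation}
So $-P$ is \eqref{eq:classical} with $g_2=-4s$ and $g_3=-t^2$.

\section{Hypersurfaces with good reduction everywhere}

\subsection{Variation of the family}

\begin{proposition}\label{prop:vary}
Let $(n,d)\neq(2,3)$. A smooth complex hypersurface is projectively equivalent to $X_z$ for only
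finitely many $z\in\C^*$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:torus}, $X_z$ is equivalent to $\{F_{1,t}=0\}$ when $t^l=z$. For $(n,d)=(3,3)$, the
assertion follows because the $j$-invariant of \eqref{eq:cubic} with $s=1$ is non-constant. We exclude
this case from now on.

\emph{(Step 1)} A non-singular form of degree at least $3$ has finite stabilizer in $GL_n(\C)$.
Indeed, its partial derivatives form a regular sequence in degree at least $2$, so they have no linear
syzygy. Thus all orbits in $\{\disc\neq0\}$ have the same dimension, and they are closed in this open
set.

Suppose that one orbit contains infinitely many $F_{1,t}$. Then it contains every non-singular
$F_{1,t}$, including $G=F_{1,0}$. Differentiating at $t=0$, we find that $M_0$ is a linear combination
of the forms $x_i\partial_jG$.

\emph{(Step 2)} Give $x_i$ the weight $w_i=(-e)^{i-1}\in\Z/l\Z$, so that $w_n=0$. Then $G$ has weight
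$0$ and $M_0$ has weight $1$. Hence only the pairs $(i,j)$ with $w_i-w_j=1$ are needed.

Reducing modulo $e$ leaves two possibilities. The first is $i=1<j$. Then $w_j=0$, so $j=n$. The second
is $j=1<i$ with $e=2$. Then $(-2)^{i-1}\equiv2\pmod{2^{n-1}}$, which is impossible modulo $8$; here
$n\geq4$ because $d=3$. Therefore $M_0=x_1x_n^e$ is a scalar multiple of
$$
x_1\partial_nG=x_1x_{n-1}^e+d\,x_1x_n^e ,
$$
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $s=u^{1/k}$ and $t=v^{1/l}$. These lie in $\mathcal O_K$, and $\disc(F_{s,t})=\pm1$ by
Theorem~\ref{thm:disc} and \eqref{eq:bezout}. The coefficient vector of $F_{s,t}$ has $j=t^l/s^k=v/u$.
So (1) follows from Lemma~\ref{lem:torus}. By \eqref{eq:bezout}, $u$ and $v$ are coprime, and $v/u$
takes infinitely many values. So (2) follows from Proposition~\ref{prop:vary}. \qed

\subsection{Proof of Theorem~\ref{thm:many}}
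Only the ramification of the field matters for good reduction.

\begin{proposition}\label{prop:ram}
Let $u,v$ be non-zero integers satisfying \eqref{eq:bezout}, and let $\mathfrak p$ be a prime of a
number field $K$. If $k\mid\ord_{\mathfrak p}u$ and $l\mid\ord_{\mathfrak p}v$, then $X_{v/u}$ has
good reduction at $\mathfrak p$.
\end{proposition}

\begin{proof}
Let $\pi\in K$ be a uniformizer at $\mathfrak p$. Write $u=u_0\pi^{k\alpha}$ and $v=v_0\pi^{l\beta}$,
where $u_0,v_0$ are units at $\mathfrak p$ and $\alpha,\beta\geq0$. Define $\ba$ by
$$
a_0=\pi^\beta,\qquad a_1=\cdots=a_{n-2}=1,\qquad
a_{n-1}=(v_0/u_0)^{c_{n-1}},\qquad a_n=\pi^\alpha .
$$
Then $j(\ba)=v/u$, so $\{F_\ba=0\}$ is equivalent to $X_{v/u}$ over $K$ by Lemma~\ref{lem:torus}. The
left hand side of \eqref{eq:criterion} is $(k^kv-\varepsilon e^ru)/u_0=1/u_0$.
Corollary~\ref{cor:smooth}, applied over the residue field, shows that $\disc(F_\ba)$ is a unit at
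$\mathfrak p$.
\end{proof}

By Theorem~\ref{thm:main}~(2), we can choose solutions $(u_i,v_i)$, $1\leq i\leq N$, of
\eqref{eq:bezout} such that the $X_{v_i/u_i}$ are pairwise inequivalent over $\C$. Let $D>1$ be a
squarefree integer divisible by every prime factor of $\prod u_iv_i$. By Eisenstein's criterion,
$K=\Q(D^{1/kl})$ has degree $kl$ and is totally ramified at the primes dividing $D$. Hence
Proposition~\ref{prop:ram} applies to each $(u_i,v_i)$ at every prime of $K$. As $D$ varies, the
ramified primes are unbounded, so we obtain infinitely many fields. \qed

\section{A lower bound for the degree of the field}

We now prove Theorem~\ref{thm:limit}. Suppose that $\ba\in\mathcal O_K^{n+1}$ and that $\disc(F_\ba)$
is a unit.

\emph{(Step 1)} Apply Corollary~\ref{cor:smooth} over every residue field of $\mathcal O_K$. It shows
that $a_1,\ldots,a_{n-1}$ and the left hand side of \eqref{eq:criterion} are units. Hence $k^ka_0^l$
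is congruent to a unit modulo $e^r\mathcal O_K$. Put $b=N_{K/\Q}(a_0)$. Taking norms and using
\eqref{eq:r}, we get $k^{km}b^l\equiv\pm1\pmod{e^n}$. In particular, $b$ is prime to $e$. Since
$dk\equiv\pm1\pmod{e^n}$, it follows that
\begin{equation}\label{eq:norm}
d^{km}\equiv\pm b^l\pmod{e^n}.
\end{equation}

\emph{(Step 2)} Let $p$ be a prime factor of $e$, and put $w=\ord_pe$. The logarithm
$\log\colon\Z_p^*\to p\Z_p$ vanishes on the roots of unity and maps $1+p^{nw}\Z_p$ into $p^{nw}\Z_p$.
So \eqref{eq:norm} gives
$$
km\log d\equiv l\log b\pmod{p^{nw}} .
$$
As $p\nmid k$ and $\ord_pl=(n-1)w$, we obtain
\begin{equation}\label{eq:ord}
\ord_pm+\ord_p(\log d)\geq(n-1)w+1 .
\end{equation}

If $p$ is odd or $w\geq2$, then $\ord_p(\log d)=w$, because $d=1+e$. In this case \eqref{eq:ord} reads
$\ord_pm\geq(n-2)w+1$. If $p=2$ and $w=1$, then $d\equiv3\pmod4$ and $\ord_2(\log d)=\ord_2(d+1)$. In
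this case \eqref{eq:ord} reads $\ord_2((d+1)m)\geq n$. Therefore $e^{n-2}$ divides $(d+1)m$.

If $e>2$, the first case occurs for some $p$, and $p\mid m$. If $e=2$, then $d+1=4$ and
$\ord_2m\geq n-2\geq1$. Hence $m>1$. \qed

\end{document}
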